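\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\liea}[1]{\mathfrak{#1}}
\newcommand{\lieg}[1]{\mathrm{#1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}{Example}
\newtheorem{defn}{Definition}

\begin{document}

\title[Normal forms for dense orbits]{Normal forms for Richardson elements and for all prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected complex linear algebraic group $H$ act linearly on $V$ with a dense orbit $H\cdot v$. The group need not be reductive, and $V$ need not be irreducible. The action of a parabolic subgroup on its nilradical is an example.

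We prove that every weight basis of $V$ contains $\rk H-\rk H_v$ vectors with linearly independent weights whose sum lies in the dense orbit. Thus every parabolic subalgebra of a semi-simple Lie algebra has a Richardson element supported on linearly independent roots, and these roots give its Bala-Carter label. We also show that the complement of the dense orbit has at most $\rk H-\rk H_v$ irreducible components, and that the alternating group $\liea{A}_5$ is the only possible non-abelian composition factor of the component group of $H_v$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a normal form for Richardson elements in all semi-simple Lie algebras. We obtain it from a normal form for the dense orbit of an arbitrary prehomogeneous vector space.

Richardson \cite{ri} proved that a parabolic subgroup $P$ has a dense orbit in the nilradical $\liea{n}$ of its Lie algebra. The points of this orbit are the Richardson elements. For $\liea{gl}_N$, Br\"ustle, Hille, Ringel and R\"ohrle \cite{bhrr} constructed one from a diagram of lines. Baur \cite{ba} carried this over to many parabolic subalgebras of the orthogonal and symplectic Lie algebras, and raised the question of the structure of the support of a Richardson element. Her simple line diagrams have as support a simple system of roots, which she relates to the Bala-Carter label. She also showed that such diagrams do not always suffice. The remaining classical cases were treated by Baur and Goodwin \cite{bg}. In the exceptional types there are representatives in the first graded part of $\liea{n}$, when these exist \cite{b04}, and tables obtained by computer \cite{ge}.

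Sparse points have been found in other dense orbits, each time by a method tied to the situation. Ringel \cite{rin} proved that exceptional representations of quivers are tree modules. For linear matrix problems there are reduction algorithms, see \cite{cb,se}. For Borel subgroups, and more generally for solvable groups, one can build a point of the dense orbit one coordinate at a time, see B\"urgstein and Hesselink \cite{buh}, Goodwin \cite{go} and Lapid \cite{la}.

We show that no hypothesis other than the dense orbit is needed. Let $H$ be any connected linear algebraic group, let $V$ be an $H$-module with a dense orbit $H\cdot v$, and put
\[
\delta=\rk H-\rk H_v .
\]
Our main result, Theorem~\ref{thm:main}, says that \emph{every basis of $V$ consisting of weight vectors contains $\delta$ vectors with linearly independent weights whose sum lies in the dense orbit}. Fewer than $\delta$ vectors never suffice. For Richardson elements, $\delta$ is the semi-simple rank of the Bala-Carter Levi subalgebra.

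The same method gives two further results on all prehomogeneous vector spaces. First, \emph{the complement of the dense orbit has at most $\delta$ irreducible components} (Theorem~\ref{thm:complement}). For the components of codimension one this follows from the classical theory of semi-invariants \cite{sk}. For the Richardson orbit in type $\lieg{A}$, Baur and Hille \cite{bh} determined all the components. Second, \emph{every non-abelian composition factor of $H_v/H_v^{\circ}$ is $\liea{A}_5$} (Theorem~\ref{thm:A5}). The parametrizations of field extensions of degree $n\le 5$ by Wright and Yukie \cite{wy} come from generic stabilizers which map onto the symmetric group $\liea{S}_n$. So for $n\ge 6$ no such stabilizer exists, even for reducible modules of non-reductive groups.

The proofs pass to a quotient of $V$ and then to a stabilizer acting on a fibre. This scheme is familiar from the algorithms cited above. Two things have to be added to it. An irreducible quotient can be made smaller by taking the fixed points of a semi-simple element; here we use the classification of Sato and Kimura \cite{sk}. And since the submodules for a stabilizer need not be spanned by vectors of the given basis, the induction has to allow non-linear changes of coordinates.

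We work over $\CC$. All groups are linear algebraic, and all modules are rational and finite dimensional. For a group $K$ we write $K^{\circ}$ for the identity component, $\liea{k}$ for the Lie algebra, $\rk K$ for the dimension of a maximal torus and $K_x$ for the stabilizer of a point $x$. The rank is additive in short exact sequences. Fixed points are denoted by a superscript.

Section~\ref{se:supports} introduces independent vectors. Section~\ref{se:preh} collects the reduction steps, and Section~\ref{se:irred} recalls what we need about irreducible spaces. The normal form is proved in Section~\ref{se:normal} and applied to Richardson elements in Section~\ref{se:rich}. Section~\ref{se:further} deals with the complement and the stabilizer. One verification is left to the appendix.

\section{Supports}\label{se:supports}

Let $T$ be a torus and $E$ a $T$-module. A \emph{weight basis} of $E$ is a basis $\BB$ consisting of weight vectors. The \emph{support} $\supp(x)$ of $x\in E$ is the set of those $b\in\BB$ which occur in $x$ with a non-zero coefficient.

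\begin{defn}
A vector $x\in E$ is \emph{independent} if the weights of the elements of $\supp(x)$ are pairwise distinct and linearly independent. The zero vector is independent.
\end{defn}

The stabilizer $T_x$ is the common kernel of the weights of $\supp(x)$. Hence
\begin{equation}\label{eq:supp}
|\supp(x)|\ge\dim T-\dim T_x,
\end{equation}
with equality if and only if $x$ is independent. In that case $T$ is transitive on the vectors with the same support as $x$.

\begin{ex}\label{ex:forest}
Let the diagonal matrices act by conjugation on a space spanned by elementary matrices $E_{ij}$. Draw an edge between $i$ and $j$ for each $E_{ij}\in\supp(x)$. Then $x$ is independent exactly when this graph is a forest. The line diagrams of \cite{bhrr} are forests whose components are paths.
\end{ex}

\section{Prehomogeneous spaces}\label{se:preh}

For the induction we need affine actions. Let $A$ be an affine space with space of translations $V$, and let a connected group $H$ act on $A$ by affine maps. Then $V$ is an $H$-module. We call $(H,A)$ \emph{prehomogeneous} if there is a dense orbit. This orbit is open and will be denoted by $\OO$. We put
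\[
\delta(H,A)=\rk H-\rk H_a\qquad(a\in\OO).
\]
In this section $(H,A)$ is prehomogeneous and $T$ is a maximal torus of $H$. The four lemmas are standard, and we include their proofs.

\begin{lm}\label{lm:fixed}
Let $D\subset T$ be a closed subgroup fixing a point of $\OO$, and let $Z$ be the identity component of its centralizer in $H$. Then $(Z,A^D)$ is prehomogeneous, with dense orbit $\OO\cap A^D$.
\end{lm}

\begin{proof}
For $a\in\OO\cap A^D$ the differential $\liea{h}\to V$ of the orbit map is onto and $D$-equivariant. So it maps $\liea{z}=\liea{h}^D$ onto $V^D$, and $Z\cdot a$ is open in $A^D$. As $A^D$ is irreducible, it has only one open orbit.
\end{proof}

\begin{lm}\label{lm:fibre}
Let $V'\subset V$ be a submodule and $\pi:A\to\bar A=A/V'$ the quotient map. Then $(H,\bar A)$ is prehomogeneous with dense orbit $\pi(\OO)$. For $\bar a\in\pi(\OO)$ put $K=H_{\bar a}^{\circ}$ and $A'=\pi^{-1}(\bar a)$. Then $(K,A')$ is prehomogeneous with dense orbit $\OO\cap A'$, and
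\[
\delta(H,A)=\delta(H,\bar A)+\delta(K,A').
\]
\end{lm}

\begin{proof}
The first claim is clear. The set $\OO\cap A'$ is a single $H_{\bar a}$-orbit and is open in $A'$. It is therefore irreducible, so $K$ is transitive on it. For $a\in\OO\cap A'$ the group $K_a$ has finite index in $H_a$. This gives the formula.
\end{proof}

\begin{lm}\label{lm:linear}
Suppose that $V$ is irreducible and $\OO\neq A$. Then $T$ has exactly one fixed point in $A$, and this point is fixed by $H$.
\end{lm}

\begin{proof}
The unipotent radical of $H$ acts trivially on $V$, so it acts on $A$ by translations. These translations form a submodule of $V$, which is zero because $H$ is not transitive. Thus $H$ acts through a reductive group and has a fixed point. All invariant functions are constant, so this point is the only closed orbit.

Now let $a\in A^T$, and let $TU$ be a Borel subgroup with unipotent radical $U$. The orbit $TU\cdot a=U\cdot a$ is closed since $U$ is unipotent. As $H/TU$ is complete, $H\cdot a$ is closed as well.
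\end{proof}

\begin{lm}\label{lm:scalars}
Suppose that $A=V$ and the action is linear. Let $\tilde H=H\times\CC^*$, where $\CC^*$ acts by scalars. Then $\OO$ is also the dense orbit of $\tilde H$, and for $v\in\OO$ there is an exact sequence
\[
1\to H_v\to\tilde H_v\to\CC^*\to 1 .
\]
The number $\delta$ is the same for $H$, for $\tilde H$ and for the image of $\tilde H$ in $\lieg{GL}(V)$.
\end{lm}

\begin{proof}
The scalars commute with $H$, so they preserve its dense orbit. This gives the first two claims. The last one follows from the additivity of the rank.
\end{proof}

\section{The irreducible case}\label{se:irred}

We call $(H,V)$ \emph{basic} if $H$ is a connected subgroup of $\lieg{GL}(V)$ which contains the scalars, acts irreducibly and has a dense orbit. The stabilizer $H_v$ of a point of this orbit is the \emph{generic stabilizer}.

Let $K\subset\lieg{GL}(W)$ be connected and irreducible, let $\bar K$ be its image in $\lieg{PGL}(W)$, and let $\dim W=m>n\ge 1$. Consider the images of $K\times\lieg{GL}_n$ and $K\times\lieg{GL}_{m-n}$ acting on
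\[
W\otimes\CC^n\quad\text{and}\quad W^*\otimes\CC^{m-n}.
\]
These two spaces are called \emph{castling transforms} of each other. In both, the tensors of maximal rank form a principal bundle for the general linear factor over the Grassmannian of $n$-planes in $W$. So each is prehomogeneous if and only if $\bar K$ has a dense orbit $\bar K\cdot\Lambda$ in this Grassmannian. In that case both generic stabilizers are isomorphic to $\bar K_\Lambda$, and the values of $\delta$ are
\begin{equation}\label{eq:castle}
\rk\bar K-\rk\bar K_\Lambda+n\qquad\text{and}\qquad
\rk\bar K-\rk\bar K_\Lambda+(m-n).
\end{equation}

A basic space is \emph{reduced} if it has no castling transform of smaller dimension. Sato and Kimura list the reduced spaces together with the Lie algebras of their generic stabilizers. We use the following information from their tables \cite[\S7]{sk}. Cases (a)--(c) are their regular spaces, and (d) and (e) are their two classes of non-regular spaces.

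\begin{thm}[Sato--Kimura]\label{thm:SK}
A reduced basic space $(H,V)$ is of one of the following kinds.
\begin{enumerate}
\item[(a)] $V=W\otimes\CC^n$ under $K\times\lieg{GL}_n$, with $n=\dim W$.
\item[(b)] $V$ is $S^3\CC^2$, $S^2\CC^3\otimes\CC^2$ or $\Lambda^2\CC^5\otimes\CC^4$, under the general linear groups of the factors.
\item[(c)] $H_v^{\circ}$ is a non-trivial reductive group with at most four simple factors and with centre of dimension at most two.
\item[(d)] $V=\CC^{2n}\otimes\CC^3$ under $\lieg{Sp}_{2n}\times\lieg{SO}_3\times\CC^*$, with $n\ge 2$. The reductive part of $H_v^{\circ}$ is locally isomorphic to $\lieg{Sp}_{2n-4}\times\CC^*$.
\item[(e)] $V$ is one of
\[
\begin{array}{ll}
W\otimes\CC^n,\ n>\dim W, & \text{under }K\times\lieg{GL}_n,\\
\Lambda^2\CC^{2m+1} & \text{under }\lieg{GL}_{2m+1},\\
\Lambda^2\CC^{2m+1}\otimes\CC^2 & \text{under }\lieg{GL}_{2m+1}\times\lieg{GL}_2,\\
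\CC^{2n}\otimes\CC^{2m+1},\ 2m+1\le n, & \text{under }\lieg{Sp}_{2n}\times\lieg{GL}_{2m+1},\\
\text{a half-spin module} & \text{under }\lieg{Spin}_{10}\times\CC^*.
\end{array}
\]
\end{enumerate}
The complement $V\setminus\OO$ is an irreducible hypersurface in cases \textup{(a)--(c)}. It contains exactly one irreducible hypersurface in case \textup{(d)}, and none in case \textup{(e)}.
\end{thm}

In case (a) the generic stabilizer is isomorphic to the connected semi-simple group $\bar K$. In case (b) the generic stabilizers are $\liea{S}_3$, $\liea{S}_4$ and $\liea{S}_5$, see \cite{wy}; recall that our groups act faithfully. These three spaces are the first graded parts of the distinguished parabolic subalgebras with labels $\lieg{G}_2(a_1)$, $\lieg{F}_4(a_3)$ and $\lieg{E}_8(a_7)$.

\begin{cor}\label{cor:semisimple}
If $(H,V)$ is basic and $\dim V>1$, then the generic stabilizer contains an element which is not unipotent.
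\end{cor}

\begin{proof}
Castling preserves the generic stabilizer and only involves spaces of dimension greater than one. So we may assume that $(H,V)$ is reduced. In cases (a), (c) and (d) the stabilizer contains a non-trivial torus. In case (b) it is a non-trivial finite group. In case (e), suppose that $H_v$ is unipotent. Then $g\cdot v\mapsto\det g$ is a non-constant invertible function on $\OO$. This is impossible, since $V\setminus\OO$ has codimension at least two.
\end{proof}

\section{The normal form}\label{se:normal}

We can now state the main result. For a linear action one takes $a=0$.

\begin{thm}\label{thm:main}
Let $(H,A)$ be prehomogeneous with dense orbit $\OO$. Let $T$ be a maximal torus of $H$, let $a\in A^T$, and let $\BB$ be any weight basis of $V$. Then there is a subset $\Sigma\subset\BB$ of $\delta(H,A)$ vectors with distinct, linearly independent weights such that
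\[
a+\sum_{b\in\Sigma}c_b\,b\in\OO\qquad\text{for all }c_b\in\CC^*.
\]
Every $x\in V$ with $a+x\in\OO$ satisfies $|\supp(x)|\ge\delta(H,A)$.
\end{thm}

We give two consequences before the proof. For the first, let $V$ be the space of representations of a quiver with dimension vector $d$, and let $\BB$ consist of the elementary matrices of the arrows. An exceptional representation has a dense orbit and stabilizer $\CC^*$, so $\delta=\sum d_i-1$. By Example~\ref{ex:forest}, the set $\Sigma$ is a spanning tree. This is the complex case of Ringel's theorem \cite{rin}. The second consequence concerns orbits which need not be dense.

\begin{cor}\label{cor:graded}
Let $\liea{g}=\bigoplus\liea{g}_i$ be a semi-simple Lie algebra graded by a cyclic group, and let $G_0$ be the connected subgroup of the adjoint group with Lie algebra $\liea{g}_0$. Fix a maximal torus of $G_0$ and a weight basis of $\liea{g}_1$. Then every nilpotent $G_0$-orbit in $\liea{g}_1$ contains an independent vector.
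\end{cor}

\begin{proof}
A non-zero nilpotent $X\in\liea{g}_1$ lies in an $\liea{sl}_2$-triple $(X,h,Y)$ with $h\in\liea{g}_0$ and $Y\in\liea{g}_{-1}$. After conjugation, $h$ lies in the Lie algebra of the fixed torus. Then $V=\{y\in\liea{g}_1\mid[h,y]=2y\}$ is spanned by part of the basis. By $\liea{sl}_2$-theory, the orbit of $X$ under the connected centralizer of $h$ in $G_0$ is dense in $V$. Now apply Theorem~\ref{thm:main}.
\end{proof}

We will prove the theorem in a stronger form, in which the identification of $V$ with $A$ is replaced by a non-linear map.

\begin{defn}
A \emph{$T$-chart} of $A$ is a $T$-module $E$ together with a holomorphic map $F$ from a neighbourhood of $0\in E$ to $A$, such that $F$ is equivariant for the maximal compact subgroup of $T$ and the differential $dF_0$ is onto.
\end{defn}

We may shrink the neighbourhood to a ball, stable under the compact torus, on which $F$ is a submersion. The compact torus is Zariski dense in $T$. So $F(0)\in A^T$, and the homogeneous terms of the Taylor series of $F$ are $T$-equivariant. It follows that for each closed subgroup $D\subset T$,
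\begin{equation}\label{eq:equiv}
F(x)\in A^D\quad\text{for all $x\in E^D$ in the ball.}
\end{equation}

\begin{prop}\label{prop:chart}
Let $(H,A)$ be prehomogeneous, $T$ a maximal torus of $H$, $(E,F)$ a $T$-chart of $A$ and $\BB$ a weight basis of $E$. Then every neighbourhood of $0$ in $E$ contains an independent vector $x$ with
\[
F(x)\in\OO\qquad\text{and}\qquad|\supp(x)|=\delta(H,A).
\]
\end{prop}

For such an $x$ the torus $T_x^{\circ}$ fixes $F(x)$, by \eqref{eq:equiv}. Its dimension is $\rk H-\delta(H,A)$. Hence it is a maximal torus of $H_{F(x)}$.

\begin{proof}
We use induction on $\dim A$, for all groups at once. If $\OO=A$, then $T$ fixes the point $F(0)$ of $\OO$. So $\delta(H,A)=0$, and we take $x=0$. This covers the case $\dim A=0$. From now on let $\OO\neq A$.

\smallskip\noindent
\underline{Case 1: $V$ is reducible.}
Let $V'$ be a non-zero proper submodule, and use the notation of Lemma~\ref{lm:fibre}. The map $\pi\circ F$ is a $T$-chart of $\bar A$. By induction there is an independent vector $x_1$, as small as we wish, with
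\[
\bar a:=\pi F(x_1)\in\pi(\OO),\qquad|\supp(x_1)|=\delta(H,\bar A).
\]
As noted above, $S=T_{x_1}^{\circ}$ is a maximal torus of $K=H_{\bar a}^{\circ}$. It fixes $F(x_1)$, by \eqref{eq:equiv}.

We construct an $S$-chart of the fibre $A'=\pi^{-1}(\bar a)$. Choose an $S$-stable complement $\liea{c}$ of $\liea{k}$ in $\liea{h}$. As the orbit of $\bar a$ is open, its differential maps $\liea{c}$ isomorphically onto $V/V'$. So the $S$-equivariant map
\[
\liea{c}\times A'\to A,\qquad(\xi,a')\mapsto\exp(\xi)\cdot a'
\]
is a local biholomorphism at the $S$-fixed point $(0,F(x_1))$. For small $y\in E$ we can therefore write
\begin{equation}\label{eq:straighten}
F(x_1+y)=\exp(\xi(y))\cdot F'(y),\qquad \xi(y)\in\liea{c},\ F'(y)\in A',
\end{equation}
with $(\xi(y),F'(y))$ holomorphic in $y$ and uniquely determined near $(0,F(x_1))$. By uniqueness, $F'$ is equivariant for the maximal compact subgroup of $S$. It is a submersion at $0$ because $F$ is one at $x_1$. Thus $(E,F')$ is an $S$-chart of $A'$, and $\BB$ is still a weight basis.

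Apply the induction hypothesis to $(K,A')$. We get a vector $x_2$, as small as we wish and independent for $S$, with
\[
F'(x_2)\in\OO\cap A',\qquad|\supp(x_2)|=\delta(K,A').
\]
Put $x=x_1+x_2$. Then $F(x)\in\OO$ by \eqref{eq:straighten}. The weights of $\supp(x_1)$ are linearly independent and trivial on $S$. Those of $\supp(x_2)$ have linearly independent restrictions to $S$. So the two supports are disjoint and $x$ is independent. By Lemma~\ref{lm:fibre}, its support has $\delta(H,A)$ elements.

\smallskip\noindent
\underline{Case 2: $V$ is irreducible.}
By Lemma~\ref{lm:linear} we may assume that $A=V$, that the action is linear and that $F(0)=0$.

It is enough to find $x\in E$ with
\begin{equation}\label{eq:lin}
dF_0(x)\in\OO\qquad\text{and}\qquad|\supp(x)|=\delta(H,V).
\end{equation}
Indeed, $T_x$ then fixes a point of $\OO$, so $\dim T-\dim T_x\ge\delta(H,V)$. Hence equality holds in \eqref{eq:supp}, and $x$ is independent. Moreover $\varepsilon^{-1}F(\varepsilon x)$ tends to $dF_0(x)$ as $\varepsilon\to 0$. Since $\OO$ is open and stable under scalars, $F(\varepsilon x)\in\OO$ for all small $\varepsilon\neq0$.

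Let $\CC^*$ act on $E$ and on $V$ by scalars. Then $dF_0$ is a chart for $T\times\CC^*$. By Lemma~\ref{lm:scalars}, condition \eqref{eq:lin} does not change when $H$ is replaced by $H\times\CC^*$. So in proving \eqref{eq:lin} we may assume that $F$ is linear and that the image of $H$ in $\lieg{GL}(V)$ is basic.

If $\dim V=1$, then $\delta(H,V)=1$, and we take for $x$ any $b\in\BB$ with $F(b)\neq 0$.

Let $\dim V>1$. Let $N$ be the kernel of the action, let $v\in\OO$, and let $S$ be a maximal torus of $H_v$. We define a subgroup $D\subset H_v$ which acts non-trivially on $V$.
\begin{enumerate}
\item[(i)] If $S\not\subset N$, put $D=S$.
\item[(ii)] If $S\subset N$, choose a semi-simple element $s\in H_v\setminus N$. It exists by Corollary~\ref{cor:semisimple} and the Jordan decomposition. Let $D$ be the closed subgroup generated by $s$.
\end{enumerate}
As $H$ is connected, $D$ lies in a maximal torus of $H$. After moving $v$ within $\OO$ we have $D\subset T$. Let $Z\supset T$ be as in Lemma~\ref{lm:fixed}.

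We claim that $\rk Z_v=\rk H_v$. In case (i) this holds because $S\subset Z_v$. In case (ii) we have $\rk H_v=\rk N$. Since $N$ is normal, $(T\cap N)^{\circ}$ is a maximal torus of $N$, and it lies in $Z_v$. This proves the claim, so $\delta(Z,V^D)=\delta(H,V)$.

The restriction $F:E^D\to V^D$ is onto, hence a $T$-chart, and $\BB\cap E^D$ is a weight basis of $E^D$. We have $\dim V^D<\dim V$, and the dense $Z$-orbit in $V^D$ lies in $\OO$. The induction hypothesis for $(Z,V^D)$ now gives \eqref{eq:lin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:chart} to $E=V$ and $F(y)=a+y$, and let $\Sigma$ be the support of the resulting vector. The coefficients can be changed at will by the action of $T$. Finally, if $a+x\in\OO$, then $T_x\subset H_{a+x}$, and \eqref{eq:supp} gives $|\supp(x)|\ge\delta(H,A)$.
\end{proof}

\begin{ex}\label{ex:P1}
Although Proposition~\ref{prop:chart} is a local statement, it needs the action to be affine. The group $\lieg{PGL}_2$ has a dense orbit on $(\mathbb{P}^1)^3$, namely the triples of distinct points. In the chart $\CC^3$ around $(0,0,0)$ all three coordinates have the same weight. So an independent vector has at least two coordinates equal to zero, and it is not in the dense orbit.
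\end{ex}

\section{Richardson elements}\label{se:rich}

Let $G$ be a connected semi-simple group with maximal torus $T$, roots $\Phi$ and root vectors $X_\alpha$. Let $P\supset T$ be a parabolic subgroup with Levi factor $M\supset T$, and write $\liea{p}=\liea{m}\oplus\liea{n}$. For a set $\Sigma$ of roots put $X_\Sigma=\sum_{\alpha\in\Sigma}X_\alpha$.

\begin{thm}\label{thm:rich}
There is a linearly independent set $\Sigma$ of roots of $\liea{n}$ such that $X=X_\Sigma$ is a Richardson element for $\liea{p}$ and $|\Sigma|=\rk G-\rk G_X$. No Richardson element has fewer roots in its support.
\end{thm}

\begin{proof}
By \cite{ri}, the space $(P,\liea{n})$ is prehomogeneous, and $P_X$ has finite index in $G_X$ for a Richardson element $X$. So $\delta(P,\liea{n})=\rk G-\rk G_X$. Apply Theorem~\ref{thm:main} to the basis of root vectors.
\end{proof}

In the same way, the dense orbit contains some $X_\Sigma$ with $\Sigma$ linearly independent whenever a connected subgroup containing $T$ has a dense orbit in a sum of root spaces. This applies to all prehomogeneous ideals in $\liea{n}$, and to the nilradicals of those seaweed subalgebras which have Richardson elements, cf.~\cite{jsy}.

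\begin{ex}
Let $\liea{g}$ be of type $\lieg{G}_2$, with short simple root $\alpha$ and long simple root $\beta$. If $\alpha$ is the simple root of $\liea{m}$, the first graded part of $\liea{n}$ is the space of binary cubics. A generic cubic is fixed by an element of order three. Passing to its fixed points, as in Case~2 above, leads to $\Sigma=\{\beta,3\alpha+\beta\}$.

If $\beta$ is the simple root of $\liea{m}$, one can take $\Sigma=\{\alpha,3\alpha+2\beta\}$. Indeed, $[\liea{t},X_\Sigma]$ contains $X_\alpha$ and $X_{3\alpha+2\beta}$. The brackets of $X_\Sigma$ with $X_\beta$, $X_{\alpha+\beta}$ and $X_{2\alpha+\beta}$ span the other three root spaces of $\liea{n}$.
\end{ex}

\begin{re}
One cannot ask for $\Sigma$ to be a simple system of a root subsystem. The parabolic subalgebra of $\liea{so}_8$ with blocks $(1,1,2,2,1,1)$, one of the branched examples of \cite{ba}, has Richardson elements with partition $(5,3)$. They are distinguished, so their support has rank four. But the subsystems of rank four are $\lieg{D}_4$ and $4\lieg{A}_1$, and their regular nilpotent elements have partitions $(7,1)$ and $(3,3,1,1)$.
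\end{re}

\subsection{Bala-Carter labels}
Recall from \cite[Chapter 8]{cm} that the label of a nilpotent element $X$ records two things: the Levi subalgebra $\liea{l}$ which centralizes a maximal torus of $G_X$, and the distinguished parabolic subalgebra of $[\liea{l},\liea{l}]$ defined by the neutral element of an $\liea{sl}_2$-triple through $X$. Both can be read off from $\Sigma$.

\begin{cor}
Let $X=X_\Sigma$ be as in Theorem~\ref{thm:rich}. Then $\liea{l}$ can be taken to be the Levi subalgebra with roots $\Phi\cap\QQ\Sigma$. Let $h$ be the unique linear combination of the coroots of $\Sigma$ with $\alpha(h)=2$ for all $\alpha\in\Sigma$. Then $h$ is the neutral element of an $\liea{sl}_2$-triple through $X$ in $[\liea{l},\liea{l}]$.
\end{cor}

\begin{proof}
The torus $T_X^{\circ}$ has dimension $\rk G_X$, so it is a maximal torus of $G_X$. The roots which are trivial on it are those in $\QQ\Sigma$. Put $\liea{l}'=[\liea{l},\liea{l}]$, and let $h_0\in\liea{l}'$ be the neutral element of some triple through $X$. Then $h-h_0\in\liea{l}'$ commutes with $X$. Since $X$ is distinguished in $\liea{l}'$, its centralizer there has only positive $h_0$-weights, so it lies in $[X,\liea{l}']$. Thus $h\in[X,\liea{l}']$ and $[h,X]=2X$. By Morozov's lemma, $h$ and $X$ belong to an $\liea{sl}_2$-triple in $\liea{l}'$.
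\end{proof}

\subsection{Induced orbits}
The affine case of Theorem~\ref{thm:main} shows that the normal form is compatible with the induction of Lusztig and Spaltenstein \cite{ls}.

\begin{cor}
Let $\Sigma_0$ be a linearly independent set of roots of $\liea{m}$ such that $Y=X_{\Sigma_0}$ satisfies $|\Sigma_0|=\rk M-\rk M_Y$. Then $\Sigma_0$ can be enlarged by roots of $\liea{n}$ to a linearly independent set $\Sigma$ such that $X_\Sigma$ lies in the orbit induced from $M\cdot Y$.
\end{cor}

\begin{proof}
The element $Y$ is nilpotent because $0$ lies in the closure of $T\cdot Y$. The induced orbit meets $M\cdot Y+\liea{n}$ in a single dense $P$-orbit \cite[Theorem 7.1.1]{cm}. Hence $M_Y^{\circ}\exp(\liea{n})$ has a dense orbit in the affine space $Y+\liea{n}$. This group has $T_Y^{\circ}$ as a maximal torus. Theorem~\ref{thm:main}, with $a=Y$, gives a set $\Sigma_1$ of roots of $\liea{n}$ which are linearly independent on $T_Y^{\circ}$ and for which $Y+X_{\Sigma_1}$ lies in the dense orbit. Put $\Sigma=\Sigma_0\cup\Sigma_1$.
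\end{proof}

\section{The complement and the stabilizer}\label{se:further}

Let $(H,A)$ be prehomogeneous, and let $c(H,A)$ be the number of irreducible components of $A\setminus\OO$, of all codimensions.

\begin{thm}\label{thm:complement}
We have $c(H,A)\le\delta(H,A)$. In particular, the number of components of the complement of the Richardson orbit in $\liea{n}$ is at most the semi-simple rank of the Bala-Carter Levi subalgebra.
\end{thm}

Equality holds for Borel subalgebras. The bound fails for the non-affine action in Example~\ref{ex:P1}, where the complement has three components and the group has rank one. The proof uses the following lemma, which is checked in the appendix.

\begin{lm}\label{lm:reduced}
Every reduced basic space satisfies $c(H,V)\le\delta(H,V)$.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
We use induction on $\dim A$, and we may assume that $\OO\neq A$. Suppose that $V$ is reducible. With the notation of Lemma~\ref{lm:fibre},
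\[
A\setminus\OO=\pi^{-1}\bigl(\bar A\setminus\pi(\OO)\bigr)\ \cup\ H\cdot(A'\setminus\OO).
\]
Both $\pi^{-1}$ and saturation by the connected group $H$ preserve irreducibility. So $c(H,A)\le c(H,\bar A)+c(K,A')$, and the claim follows from the additivity of $\delta$.

Suppose that $V$ is irreducible. By Lemmas~\ref{lm:linear} and~\ref{lm:scalars} we may assume that $(H,V)$ is basic. If it is reduced, apply Lemma~\ref{lm:reduced}. Otherwise $V=W\otimes\CC^n$ has a castling transform $(H_1,V_1)$ with $V_1=W^*\otimes\CC^{m-n}$ and $m-n<n$. Let $\gamma$ be the number of components of the complement of the dense orbit in the Grassmannian. Then $\gamma\le c(H_1,V_1)$. Also $c(H,V)\le\gamma+1$, since the tensors of non-maximal rank form an irreducible set. By induction and \eqref{eq:castle},
\[
c(H,V)\le\delta(H_1,V_1)+1\le\delta(H,V).\qedhere
\]
\end{proof}

Next let $\Gamma(H,A)=H_a/H_a^{\circ}$, where $a\in\OO$.

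\begin{thm}\label{thm:A5}
Every composition factor of $\Gamma(H,A)$ is cyclic or isomorphic to $\liea{A}_5$. In particular, a generic stabilizer has no quotient $\liea{S}_n$ or $\liea{A}_n$ with $n\ge 6$.
\end{thm}

\begin{proof}
Call a finite group \emph{good} if its composition factors are as stated. Normal subgroups, quotients and extensions of good groups are good. The group $\Gamma=\Gamma(H,A)$ is a quotient of the fundamental group of $\OO$. So it is trivial if $\OO=A$, or if the complement of $\OO$ has codimension at least two. We proceed by induction on $\dim A$.

Suppose that $V$ is reducible. Use the notation of Lemma~\ref{lm:fibre}, and let $a\in\OO\cap A'$. As $K$ is transitive on $\OO\cap A'$, we have $H_{\bar a}=KH_a$. This gives an exact sequence
\[
1\to\Gamma(K,A')\to\Gamma(H,A)\to\Gamma(H,\bar A)\to 1,
\]
and so $\Gamma$ is good.

Suppose that $V$ is irreducible and $\OO\neq A$. By Lemma~\ref{lm:linear} the action is linear. Passing to $\tilde H$ divides $\Gamma$ by a cyclic normal subgroup, by the exact sequence of Lemma~\ref{lm:scalars}. Passing to the image in $\lieg{GL}(V)$ divides it by an abelian normal subgroup, because a closed normal subgroup of a connected group has an abelian component group. Castling does not change $\Gamma$. So we may assume that $(H,V)$ is reduced. In cases (a) and (e) of Theorem~\ref{thm:SK} the group $\Gamma$ is trivial. In case (b) it is $\liea{S}_3$, $\liea{S}_4$ or $\liea{S}_5$.

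In cases (c) and (d), let $R$ be a Levi factor of $H_v$, so that $\Gamma=R/R^{\circ}$. Let $\Gamma_1$ be the kernel of the map from $\Gamma$ to the outer automorphism group of $\liea{r}$. The quotient $\Gamma/\Gamma_1$ is solvable. Indeed, it permutes at most four simple factors, each with outer automorphism group contained in $\liea{S}_3$, and it acts on the centre through a finite subgroup of $\lieg{GL}_2(\ZZ)$.

It remains to show that $\Gamma_1$ is good. Let $D\neq1$ be a maximal torus of $R^{\circ}$ and let $Z$ be its centralizer in $H$, which is connected. By Lemma~\ref{lm:fixed} and induction, $Z_v/Z_v^{\circ}=\Gamma(Z,V^D)$ is good. So its image $\Gamma_2$ in $\Gamma$ is good. Every element of $\Gamma_1$ has a representative which centralizes $R^{\circ}$ and therefore lies in $Z_v$. Thus $\Gamma_1$ is a normal subgroup of $\Gamma_2$, and it is good.
\end{proof}

\section*{Appendix}

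\begin{proof}[Proof of Lemma~\ref{lm:reduced}]
The scalars are central in $H$ and meet $H_v$ trivially, so $\delta\ge1$. This settles every case in which $V\setminus\OO$ is irreducible, in particular cases (a)--(c) of Theorem~\ref{thm:SK}.

\smallskip\noindent
\underline{Case (d).}
View $V$ as the space of linear maps $\CC^3\to\CC^{2n}$. The pull-back of the symplectic form is an element of $\Lambda^2(\CC^3)^*\cong\CC^3$. By Witt's theorem, $\OO$ consists of the injective maps for which this vector is not isotropic. So $V\setminus\OO$ is the union of the irreducible hypersurface and the irreducible set of non-injective maps. Hence $c\le2$, while $\delta=(n+2)-(n-1)=3$.

\smallskip\noindent
\underline{Case (e).}
For $W\otimes\CC^n$ and for $\Lambda^2\CC^{2m+1}$, the complement is the set of matrices of non-maximal rank. For the half-spin module it is the cone of pure spinors. These sets are irreducible.

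By Kronecker's classification of skew-symmetric pencils, the dense orbit in $\Lambda^2\CC^{2m+1}\otimes\CC^2$ consists of the pairs $(x,y)$ for which every non-trivial linear combination has rank $2m$. Its complement is the $\lieg{GL}_2$-saturation of the irreducible set of pairs in which $x$ has rank less than $2m$. So it is irreducible.

Finally, view $\CC^{2n}\otimes\CC^{2m+1}$ as the space of linear maps $\CC^{2m+1}\to\CC^{2n}$. The dense orbit consists of the injective maps on whose image the symplectic form has rank $2m$. If $m=0$, the complement is a point. Let $m\ge1$. The $\lieg{Sp}_{2n}$-orbits in the Grassmannian are given by the rank of the form, and their closures form a chain. So the injective maps outside $\OO$ form an irreducible set, and so do the non-injective maps. Hence $c\le2$, while $\delta\ge2m+1$ by \eqref{eq:castle}.
\end{proof}

\end{document}
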